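# The Chaos Degree of an Arbitrary Quantum Channel and Its Application to Measurement

Claude

*Autonomous unpublished manuscript*

## 1 Introduction – When is a channel chaotic? –

Ohya [1] measures the chaos of a quantum dynamics by the entropy it produces from the eigenstates of the current state. The dynamics is called stable if this chaos degree vanishes, weakly stable if it is constant, and chaotic otherwise.

The theorem of [1] evaluates the degree for four families: unitary channels, constant channels, relaxations to a fixed state, and pinchings. Similar families are treated in [2] for a variant of the degree. We know of no evaluation for a general channel. For linear channels in finite dimension we prove the following.

(1) The long-time degree of **every** channel has an explicit formula for almost every initial state. For every initial state, the degree is asymptotically quasi-periodic in time (Theorem 1).

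(2) Next to a bath at infinite temperature, the degree of a state with flat spectrum equals an entanglement of formation, up to $O(\log\log d)$ in dimension $d$. Without the bath the two can differ by order $\log d$ (Theorem 2).

(3) No algorithm approximates the degree in a bath to a prescribed accuracy (Theorem 3).

Theorem 1 contains the long-time behaviour of all four families and corrects the value stated in [1] for relaxations. Theorem 2 implies that a maximally mixed ancilla is asymptotically as good as a pure one for reading a quantum source with maximally mixed average state (Section 6).

## 2 Entropic Chaos Degree

Hilbert spaces are finite dimensional, channels are completely positive and trace preserving, and logarithms are natural. We write $[\psi]$ for the projection onto a vector $\psi$, and $\tau_k=I/k$ on $\mathbb C^k$. The von Neumann, Shannon and binary entropies are $S$, $H$ and $h$.

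**Definition 1** [1]. The chaos degree of a channel $F$ in a state $\rho$ is
$$D(\rho;F)=\min\sum_i\lambda_iS(F[e_i]),$$
where the minimum runs over the decompositions $\rho=\sum_i\lambda_i[e_i]$ with orthonormal $e_i$. If $F$ maps a system to itself, its $m$-step degree is
$$D_m(\rho)=\min\sum_i\lambda_i\,\frac1m\sum_{j=1}^mS(F^j[e_i]).$$

Thus $D_1(\rho)=D(\rho;F)$, and $D_m(\rho)$ is the quantity $D_q(\rho;\Lambda_m^*)$ of [1].

We use two standard inequalities. The first is
$$\sum_yq_yS(\sigma_y)\le S\Big(\sum_yq_y\sigma_y\Big)\le\sum_yq_yS(\sigma_y)+H(q).\tag{2.1}$$
The second [3] holds for states on $\mathbb C^d$ with $t=\frac12\|\sigma-\sigma'\|_1$:
$$|S(\sigma)-S(\sigma')|\le t\log d+h(t).\tag{2.2}$$

## 3 Quantum Chaos Degree at Long Times

Let $F$ be a channel on $\mathbb C^d$, and let $P$ be its spectral projection for the eigenvalues of modulus one. By the structure theorem for cycles [4], $P$ is a channel, and there is a decomposition $\mathbb C^d=\mathcal H_0\oplus\bigoplus_i\mathcal K_i\otimes\mathcal L_i$ with the following properties.

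- The range of $P$ consists of all operators $0\oplus\bigoplus_iX_i\otimes\omega_i$, where the $\omega_i$ are fixed faithful states on $\mathcal L_i$.
- There are a permutation $\pi$ and unitaries $U_i:\mathcal K_i\to\mathcal K_{\pi(i)}$ with $F(X\otimes\omega_i)=U_iXU_i^*\otimes\omega_{\pi(i)}$.

The dimensions of the $\mathcal K_i$ govern the long-time capacities of $F$ [5, 6]. The chaos degree turns out to be governed by the other factors.

Write $P\rho=\bigoplus_iR_i\rho\otimes\omega_i$, and let $R$ be the channel $R\rho=\bigoplus_iR_i\rho$. Let $\bar s_i$ be the mean of $S(\omega_j)$ over the $\pi$-cycle through $i$, and put
$$\ell(\rho)=\sum_i\bar s_i\operatorname{tr}R_i\rho .$$
The function $\ell$ is affine, and $\ell(F\rho)=\ell(\rho)$. Fix $0<\gamma<1$ larger than the modulus of every eigenvalue of $F$ inside the unit circle.

**Theorem 1.** *Every channel $F$ on $\mathbb C^d$ has the following properties.*

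*(1) For every state $\rho$ the limit $D_\infty(\rho)=\lim_mD_m(\rho)$ exists, and*
$$D_\infty(\rho)=D(\rho;R)+\ell(\rho),\qquad|D_m(\rho)-D_\infty(\rho)|\le C/m,$$
*where $C$ depends only on $F$.*

*(2) For every state $\rho$ outside a proper algebraic subset,*
$$0\le D_\infty(F^n\rho)-\ell(\rho)\le C_\rho\gamma^n .$$
*Hence the long-time degree vanishes for almost every state if and only if every $\omega_i$ is pure.*

*(3) Let $g=(\zeta_k/|\zeta_k|)_k$ list the phases of the nonzero eigenvalues $\zeta_k$ of $F$, and let $T$ be the compact group generated by $g$. For every $\rho$ and every $m\in\{1,2,\dots,\infty\}$ there is a bounded, almost everywhere continuous function $\Phi$ on $T$ such that*
$$\lim_{N\to\infty}\ \sup_{a\ge0}\ \frac1N\sum_{n=a}^{a+N-1}\big|D_m(F^n\rho)-\Phi(g^n)\big|=0 .$$

**Proof.** (1) There is $\gamma_0<\gamma$ such that $\|F^j\sigma-F^jP\sigma\|_1=O(\gamma_0^j)$, uniformly over states $\sigma$. By (2.2) and the block form of $F^jP\sigma$,
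$$S(F^j\sigma)=S(R\sigma)+\sum_iS(\omega_{\pi^j(i)})\operatorname{tr}R_i\sigma+O(\gamma^j).$$
The middle term is periodic in $j$ with mean $\ell(\sigma)$. So the average over $j\le m$ is $S(R\sigma)+\ell(\sigma)+O(1/m)$, uniformly in $\sigma$. Apply this to each $[e_i]$ and use that $\ell$ is affine.

(2) By (1), we must show that $D(F^n\rho;R)=O(\gamma^n)$. Let $\mu_\alpha$ be the eigenvalues of $R\rho$, with multiplicity. Let $\nu,\nu'$ run over the eigenvalues of all the $\omega_i$. The product
$$\prod_{\alpha\ne\beta}\ \prod_{\nu,\nu'}(\mu_\alpha\nu-\mu_\beta\nu')$$
is symmetric in the $\mu_\alpha$, so it is a polynomial in $\rho$. It does not vanish identically on states, because $R\rho$ can be any block diagonal state. Assume that it is nonzero at $\rho$.

The spectrum of $\sigma_n=F^nP\rho$ lies in the finite set $\{\mu_\alpha\nu\}\cup\{0\}$, which does not depend on $n$. Let $\delta>0$ be the least distance between two points of this set. A nonzero eigenvalue of $\sigma_n$ determines $\alpha$, so its eigenspace lies in a subspace $x\otimes\mathcal L_i$ with $x\in\mathcal K_i$.

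For $v\in\mathcal L_i$ we have $[x\otimes v]\le c\,[x]\otimes\omega_i$ for some $c$. Therefore $R[x\otimes v]\le c\,[x]$, and $R[x\otimes v]$ is pure.

Now let $\|F^n\rho-\sigma_n\|\le\eta_n=O(\gamma_0^n)$, and take $n$ so large that $\eta_n<\delta/2$. A unit eigenvector $e$ of $F^n\rho$ with eigenvalue $\lambda$ satisfies $\|(\sigma_n-\lambda)e\|\le\eta_n$. Thus $\lambda$ is within $\eta_n$ of an eigenvalue $s$ of $\sigma_n$, and $e$ is within $2\eta_n/\delta$ of the corresponding eigenspace.

If $s=0$, then $\lambda\le\eta_n$. If $s\ne0$, then $S(R[e])=O(\gamma^n)$ by (2.2). In both cases $\lambda S(R[e])=O(\gamma^n)$, as required.

(3) We follow the method used in [7] for mean payoffs of linear systems. By the Jordan form there are matrix polynomials $A_k$ such that
$$M(t,z)=\sum_k|\zeta_k|^tz_kA_k(t),\qquad z\in T,$$
satisfies $M(n,g^n)=F^n\rho$ for $n\ge d^2$. Put $\phi(t,z)=D_m(M(t,z))$ if $M(t,z)$ is a state, and $\phi(t,z)=0$ otherwise.

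The group $T$ is a real algebraic set. The function $D_m$ is built from semialgebraic operations, logarithms and a minimum; for $m=\infty$ this follows from (1). So $\phi$ is definable in the real exponential field, which is o-minimal [8].

We use three standard consequences of o-minimality [9]. Definable functions of one variable are eventually monotone. Definable functions on $T$ are continuous almost everywhere. Definable subsets of $T$ have boundary of Haar measure zero.

Since $0\le\phi\le\log d$, the limit $\Phi(z)=\lim_{t\to\infty}\phi(t,z)$ exists for every $z$, and it is definable. For $\epsilon>0$, the definable sets
$$Z_u=\{z:\ |\phi(t,z)-\Phi(z)|>\epsilon\text{ for some }t\ge u\}$$
decrease to the empty set as $u\to\infty$. Choose $u$ such that $Z_u$ has measure below $\epsilon$.

Rotation by $g$ is uniquely ergodic and $Z_u$ has null boundary. Hence $g^n$ visits $Z_u$ with frequency equal to its measure, uniformly in the starting time. The upper limit in (3) is therefore at most $\epsilon(1+\log d)$. ∎

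By (3), the degree is an observable of a rotation, up to an error of mean zero. In particular its time average always exists.

The four families of [1] are special cases.

- For a unitary channel, $R$ is the identity and $D_\infty=0$.
- For $F\rho=\rho_0$, the output of $R$ is one dimensional and $D_\infty=S(\rho_0)$.
- For $F\rho=e^{-\lambda}\rho+(1-e^{-\lambda})\rho_0$ with $\lambda>0$, again $D_\infty=S(\rho_0)$. The same value is stated in [1] for finite $m$, where it can fail: for $\rho_0=\tau_2$ one has $D_1=h\big(\frac{1+e^{-\lambda}}2\big)<\log2$.
- For a pinching, $R=F$ and $\ell=0$. So $D_\infty(F^n\rho)=0$ for all $n\ge1$.

Two spin 1/2 systems show that the theorem cannot be simplified. We describe states by their Bloch vectors $x$.

*The exceptional set in (2) is needed.* Take the channel $x\mapsto(x_1/2,x_2/2,x_3)$ and an initial vector $x\ne0$ with $x_3=0$. Then $\ell=0$, but $D_\infty(F^n\rho)=\log2$ for all $n$.

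*The function $\Phi$ in (3) need not be constant.* Take $x\mapsto Ax$, where $\theta/\pi$ is irrational and
$$A=\frac14\begin{pmatrix}\cos\theta&-2\sin\theta&0\\ \frac12\sin\theta&\cos\theta&0\\0&0&0\end{pmatrix}.$$
This is a channel, since the singular values of $A$ sum to at most one. If $(x_1,x_2)\ne0$, then for some angle $\alpha$ and all $n\ge1$,
$$D_1(F^n\rho)=h\Big(\frac{1+t_n}2\Big),\qquad t_n=\frac{|A^{n+1}x|}{|A^nx|}=\frac14\sqrt{\frac{1+3\cos^2(\alpha+(n+1)\theta)}{1+3\cos^2(\alpha+n\theta)}}.$$
This sequence does not converge. So the one-step criterion of [1] calls this channel chaotic, although every state tends to $\tau_2$ exponentially fast.

Finite dimension is also needed. On $\ell^2(\mathbb N)\otimes\mathbb C^2$, let a channel read a clock value $n$ and prepare $|n+1\rangle\langle n+1|\otimes\omega_{n+1}$. Starting from clock value $0$ gives $D_1(F^n\rho)=S(\omega_{n+1})$, which can be any sequence in $[0,\log2]$.

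## 4 Quantum Chaos Degree in a Heat Bath

Let $F$ be a channel from $\mathbb C^d$ to $\mathbb C^{d'}$, with $d'\ge2$. Place the system next to a bath in the state $\tau_k$, and let $\operatorname{tr}_k$ discard the bath. Applying a constant channel to the bath instead would only add the entropy of its output.

**Definition 2.** Put
$$D^{(k)}(\rho;F)=D(\rho\otimes\tau_k;F\circ\operatorname{tr}_k),\qquad D^\circ(\rho;F)=\lim_{k\to\infty}D^{(k)}(\rho;F).$$
Let $E(\rho;F)$ be the minimum of $\sum_aw_aS(F[\psi_a])$ over the decompositions $\rho=\sum_aw_a[\psi_a]$ into eigenvectors of $\rho$, *not necessarily orthogonal*.

Taking direct sums of bases shows that $kD^{(k)}$ is subadditive in $k$. So the limit exists and equals $\inf_kD^{(k)}$.

Call $\rho$ flat if it is proportional to a projection. For flat $\rho$, the number $E(\rho;F)$ is the entanglement of formation of $V\rho V^*$, where $V$ is a Stinespring isometry of $F$.

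**Theorem 2.** *(1) For every channel and every state,*
$$E(\rho;F)\le D^\circ(\rho;F)\le E(\rho;F)+\log(1+\log^2d')+4 .$$

*(2) Let $\Delta$ be the pinching onto the diagonal of $\mathbb C^N$. As $N\to\infty$ through even values, there are flat states $\rho$ with*
$$D^\circ(\rho;\Delta)\le\Big(\frac12+o(1)\Big)\log N,\qquad D(\rho;\Delta)\ge\Big(1-\frac{\sqrt2}\pi-o(1)\Big)\log N .$$

Since $1-\sqrt2/\pi>0.549$, the degree fails to be additive by order $\log N$, even between a pinching and a constant channel.

**Proof of (1).** Each of $D^{(k)}$, $D^\circ$ and $E$ is a weighted sum of its values on the eigenspaces of $\rho$. So we may assume $\rho=\tau_r$ on $\mathbb C^r$.

For the lower bound, take an orthonormal basis $(e_i)$ of $\mathbb C^r\otimes\mathbb C^k$. The states $\operatorname{tr}_k[e_i]$ average to $\tau_r$. Decompose them into pure states and apply the left inequality in (2.1).

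For the upper bound, put $K=\lceil\log^2d'\rceil$ and $N=Kr$.

*Step 1: a nearly optimal decomposition with $N$ terms.* This step is a simple form of measurement compression [10].

Draw unit vectors $\psi_1,\dots,\psi_N$ independently from an optimal decomposition of $\tau_r$. Let $\Psi$ be the $r\times N$ matrix with columns $\psi_a/\sqrt K$, and put $A=\Psi\Psi^*$. Then $\mathbb EA=I$ and $\mathbb E\|A-I\|_2^2\le r/K$.

Write $\Psi=A^{1/2}W$ with $WW^*=I$, and put $\epsilon=\|\Psi-W\|_2/\sqrt r$. Since $\|A^{1/2}-I\|_2\le\|A-I\|_2$, we have
$$\mathbb E\,\epsilon\le K^{-1/2}\le1/\log d' .$$

Let $\phi_a$ be the columns of $W$, and put $p_a=\|\phi_a\|^2/r$. Terms with $\phi_a=0$ are omitted below. We have $\sum_a(\sqrt{p_a}-N^{-1/2})^2\le\epsilon^2$, so $p$ is within $\epsilon$ of the uniform distribution in total variation.

Let $t_a=\frac12\|[\phi_a]-[\psi_a]\|_1$. Then $\|\phi_a\|t_a$ is the distance from $\phi_a$ to the line $\mathbb C\psi_a$. Hence $\sum_ap_at_a^2\le\epsilon^2$, and so $\sum_ap_at_a\le\epsilon$. By (2.2),
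$$\bar E:=\sum_ap_aS(F[\phi_a])\le\frac1N\sum_aS(F[\psi_a])+2\epsilon\log d'+\log2 .$$
Taking expectations, we can fix a sample with $\bar E\le E(\tau_r;F)+2+\log2$.

*Step 2: orthogonalization by the bath.* The operator $G=W^*W$ is a projection of rank $r$ on $\mathbb C^N$, with $G_{aa}=rp_a$. The map $W$ sends its range unitarily onto $\mathbb C^r$, and $WG|a\rangle=\phi_a$.

On $(\mathbb C^N)^{\otimes L}$ define
$$G_y=(I-G)^{\otimes(y-1)}\otimes G\otimes I^{\otimes(L-y)}\quad(1\le y\le L),\qquad G_0=(I-G)^{\otimes L}.$$
These projections are orthogonal and sum to $I$. The index $y$ marks the first register that lies in the range of $G$. The system will occupy that register, in a way reminiscent of rejection sampling and port-based teleportation [11].

For $y\ge1$, applying $W$ to register $y$ identifies the range of $G_y$ with $\mathbb C^r\otimes\mathcal B_y$. Here $\mathcal B_y$ is the tensor product of the ranges of the other factors of $G_y$. The rank $(N-r)^L$ of $G_0$ is divisible by $r$, so we may identify its range with some $\mathbb C^r\otimes\mathcal B_0$. Together these identifications give a unitary
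$$(\mathbb C^N)^{\otimes L}\longrightarrow\mathbb C^r\otimes\mathcal B,\qquad\mathcal B=\bigoplus_{y=0}^L\mathcal B_y,\qquad k=\dim\mathcal B=N^L/r .$$

Let $e_{\mathbf a}$ be the image of $|a_1,\dots,a_L\rangle$. These vectors form an orthonormal eigenbasis of $\tau_r\otimes\tau_k$.

For $y\ge1$, the component of $e_{\mathbf a}$ in $\mathbb C^r\otimes\mathcal B_y$ is a product vector with first factor $\phi_{a_y}$. Its squared norm is
$$q_y(\mathbf a)=G_{a_ya_y}\prod_{z<y}(1-G_{a_za_z}).$$
The spaces $\mathcal B_y$ are orthogonal. So, for some state $\sigma_{\mathbf a}$ and with $q_0=1-\sum_{y\ge1}q_y$,
$$\operatorname{tr}_k[e_{\mathbf a}]=\sum_{y\ge1}q_y(\mathbf a)[\phi_{a_y}]+q_0(\mathbf a)\sigma_{\mathbf a}.$$

Now average over uniform $\mathbf a$. The mean weights are
$$\bar q_y=K^{-1}(1-1/K)^{y-1},\qquad\bar q_0=(1-1/K)^L,$$
and the mean of $q_yS(F[\phi_{a_y}])$ is $\bar q_y\bar E$. By concavity, the mean of $H(q)$ is at most $H(\bar q)$. This is at most the entropy of the geometric law of mean $K$, hence at most $\log K+1$. The right inequality in (2.1) gives
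$$D^{(k)}\le\bar E+\log K+1+(1-1/K)^L\log d' .$$
Let $L\to\infty$, and use $3+\log2<4$. ∎

**Proof of (2).** Let $G=UG'U^*$, where $G'$ is a fixed projection of rank $r=N/2$ and $U$ is a Haar unitary. Call a vector sparse if it has at most $s=\lfloor N/\log^2N\rfloor$ nonzero coordinates. We claim that $G$ can be chosen so that, uniformly:

(a) $\langle x,Gx\rangle=\frac12+o(1)$ for all sparse unit vectors $x$;

(b) $\|GX\|_1\le(2/\pi+o(1))r$ for all $N\times r$ matrices $X$ with sparse unit columns.

We first bound the means. In (a) the mean is $\frac12$. In (b) it equals $f(XX^*)$, where $f(Y)=\mathbb E\operatorname{tr}(GYG)^{1/2}$ is concave and unitarily invariant.

Average $XX^*$ over the unitaries of an $r$-dimensional subspace containing its range. The result is the projection $\Pi$ onto that subspace, so $f(XX^*)\le f(\Pi)$. The eigenvalues of $\Pi G\Pi$ on the range of $\Pi$ asymptotically follow the arcsine law on $[0,1]$ [12]. Under this law $\sqrt t$ has mean $2/\pi$, so $f(\Pi)=(2/\pi+o(1))r$.

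Next, a $b$-Lipschitz function of $U$ in the Hilbert–Schmidt norm deviates from its mean by $t$ with probability at most $2e^{-cNt^2/b^2}$, for an absolute constant $c>0$ [13]. We have $b=2$ in (a) and $b=\sqrt r$ in (b). For fixed $\eta>0$, deviations by $\eta$ and by $\eta r$ therefore have probabilities $e^{-\Omega(N)}$ and $e^{-\Omega(Nr)}$ respectively.

The sparse unit vectors have an $\eta$-net of size $\binom Ns(3/\eta)^{2s}=e^{o(N)}$. Taking it in each column gives $e^{o(Nr)}$ matrices. Passing to the nets changes the two quantities by at most $2\eta$ and $\eta r$. A union bound proves the claim.

Take $\rho=G/r=r^{-1}\sum_aG|a\rangle\langle a|G$. By (a), the state $[G|a\rangle]$ has weight $G_{aa}=\frac12+o(1)$ on coordinate $a$. So $E(\rho;\Delta)\le(\frac12+o(1))\log N$, and part (1) gives the bound on $D^\circ$.

Now let $u_1,\dots,u_r$ be any orthonormal basis of the range of $G$. Let $m_i$ be the weight of $u_i$ on its $s$ largest coordinates, and let $x_i$ be its normalized restriction to them. By (a),
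$$\sqrt{m_i}=\langle x_i,u_i\rangle\le\|Gx_i\|\le2^{-1/2}+o(1).$$
The matrix with columns $u_i$ has norm one, so (b) gives
$$\sum_i\sqrt{m_i}=\sum_i\langle Gx_i,u_i\rangle\le\|GX\|_1\le(2/\pi+o(1))r .$$
Hence the mean of the $m_i$ is at most $\sqrt2/\pi+o(1)$.

Every other coordinate of $u_i$ has weight at most $1/s$. Thus $S(\Delta[u_i])\ge(1-m_i)\log s$, which gives the bound on $D$. ∎

The entanglement cost $E_C$ is the regularized entanglement of formation [14]. For $n$ copies, the error in Theorem 2(1) is $O(\log n)$. So for every flat state,
$$\lim_{n\to\infty}\frac1nD^\circ(\rho^{\otimes n};F^{\otimes n})=E_C(V\rho V^*).$$

## 5 Uncomputability of the Chaos Degree

Ease of computation is listed in [1] as a merit of the chaos degree. In a bath this merit is lost.

**Theorem 3.** *There is no algorithm which, given a channel $F$ on $\mathbb C^d$ with rational matrix entries and a rational $\delta>0$, returns $D^\circ(\tau_d;F)$ to within $\delta$.*

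We use $\mathrm{MIP}^*=\mathrm{RE}$ [15], in the synchronous form of [16, Theorem 1.1]. From a Turing machine one can compute finite sets $X$ and $A$, and a set of conflicting pairs $u,v\in X\times A$, as follows. Call a family of projective measurements $(P_{x,a})_{a\in A}$, $x\in X$, on some $\mathbb C^k$ a strategy.

- If the machine halts, some strategy has $P_uP_v=0$ for all conflicts.
- Otherwise, no sequence of strategies has $k^{-1}\operatorname{tr}P_uP_v\to0$ for all conflicts.

Encodings of such problems by hypergraphs appear in [17, 18]. We encode the hypergraph in the entropy of a channel.

**Proof.** *Step 1: a system of blocks.* Delete every $u$ that conflicts with itself. Form a graph on the remaining $u=(x,a)$, whose edges are the conflicts between different questions $x$. Different answers to one question are automatically orthogonal.

Put $b=\max(3,|A|)$, and choose an integer $r$ exceeding $b^2$ and every degree. Attach half-edges, each with one endpoint, so that each vertex lies on $r-1$ edges.

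The points are the pairs $(x,s)$ and $(e,s)$, where $x$ is a question, $e$ an edge and $1\le s\le r$. Let $d$ be their number. The blocks are
$$B_{u,s}=\{(x,s)\}\cup\{(e,s):e\ni u\}\quad\text{for }u=(x,a),\qquad B_e=\{(e,s):1\le s\le r\}.$$
Each block has $r$ points. Two blocks share at most one point, and each point lies on at most $b$ blocks.

Write $c\sim c'$ if the distinct points $c,c'$ lie on a common block. Let $C$ be a clique of at least two points that is contained in no block. Given a block $B$, choose $c\in C\setminus B$. It is joined to the points of $C\cap B$ by distinct blocks, so $|C\cap B|\le b$. The blocks through one point of $C$ cover $C$, so $|C|\le b^2<r$. Thus every clique has at most $r$ points, and those with $r$ points are the blocks.

*Step 2: a quadratic form.* Let $M$ be the adjacency matrix of $\sim$ plus $I/2$, and let $\odot$ denote the entrywise product. For a state $\sigma$ with diagonal $p$,
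$$Q(\sigma):=\|M\odot\sigma\|_2^2\le\sum_{c\sim c'}p_cp_{c'}+\frac14\sum_cp_c^2 ,$$
where the first sum is over ordered pairs.

We maximize the right side by the Motzkin–Straus argument in Bomze's regularized form [19]. It is strictly convex under a transfer of mass between two nonadjacent points. So every maximizer is supported on a clique, where the right side equals $1-\frac34\sum_cp_c^2$. It follows that
$$Q(\sigma)\le q_0:=1-\frac3{4r}.$$
Equality holds exactly for the pure states whose diagonal is uniform on a block. We call these block states.

Let $q$ be the supremum of $(dk)^{-1}\sum_iQ(\operatorname{tr}_k[e_i])$ over all $k$ and all orthonormal bases $(e_i)$ of $\mathbb C^d\otimes\mathbb C^k$. We claim that $q=q_0$ if and only if the machine halts. Let $\Pi_B$ denote the coordinate projection of a block $B$.

Suppose that the machine halts, and take a strategy with $P_uP_v=0$ for all conflicts. Assign $P_B=P_u$ to $B=B_{u,s}$, and assign the projection $P_B=I-\sum_{u\in e}P_u$ to $B=B_e$. Then $\sum_{B\ni c}P_B=I$ for every point $c$. So the projections $\Pi_B\otimes P_B$ sum to $I$ and are therefore orthogonal. Tensor a Fourier basis of each block with an orthonormal basis of the range of $P_B$. The resulting basis attains $q_0$.

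Conversely, suppose that a sequence of bases approaches $q_0$. By compactness, the mean distance from $\operatorname{tr}_k[e_i]$ to the set of block states tends to zero. Hence there are block states $[\psi_i]$, on blocks $B(i)$, and unit vectors $\xi_i$ such that the mean of $\|e_i-\psi_i\otimes\xi_i\|$ tends to zero.

Write $\approx$ when the trace norm of the difference, divided by $k$, tends to zero. The projections $T_B=\sum_{B(i)=B}[e_i]$ sum to $I$, and
$$T_B\approx\sum_{B(i)=B}[\psi_i]\otimes[\xi_i].$$
View $T_B$ as a $d\times d$ matrix of operators $T_B^{cc'}$ on $\mathbb C^k$. These entries satisfy:

- $T_B^{cc'}\approx0$ unless $c,c'\in B$.
- $T_B^{cc}\approx r^{-1}\sum_{B(i)=B}[\xi_i]$ for every $c\in B$.
- $T_B^{cc'}\approx0$ for distinct $c,c'\in B$, because $\sum_BT_B=I$ and no other block contains both points.

So $T_B\approx\Pi_B\otimes P_B$, where $P_B=T_B^{cc}$ for a fixed $c\in B$ is a positive contraction. It follows that $P_B^2\approx P_B$, and that $\sum_{B\ni c}P_B\approx I$ for every point $c$.

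In the tracial ultraproduct these relations are exact. The points $(x,1)$ then show that the operators $P_{B_{u,1}}$ form a projective measurement for each question. The points $(e,1)$ show that conflicting projections are orthogonal. Projective measurements lift from the ultraproduct to the matrix algebras [20]. We obtain strategies whose conflict traces tend to zero, so the machine halts.

*Step 3: the channel.* For rational $0<\epsilon\le1/(2d^2)$, put
$$F_\epsilon\sigma=(1-\epsilon/2)(\operatorname{tr}\sigma)\,\tau_d+\epsilon\,M\odot\sigma .$$
This map preserves the trace. Its Choi matrix is at least $\big((1-\epsilon/2)/d-\epsilon d\big)I\ge0$, so it is a channel.

For a state $\sigma$ we have $F_\epsilon\sigma=\tau_d+\epsilon Z$, where $Z$ is traceless and $\|Z\|_2^2=Q(\sigma)-\frac1{4d}\le1$. For $|t|\le\frac12$,
$$|(1+t)\log(1+t)-t-t^2/2|\le|t|^3 .$$
Apply this to the eigenvalues of $d\epsilon Z$, then average and optimize over bases. The result is
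$$\Big|\log d-D^\circ(\tau_d;F_\epsilon)-\frac{d\epsilon^2}2\Big(q-\frac1{4d}\Big)\Big|\le d^2\epsilon^3 .$$

An algorithm for $D^\circ$ would therefore compute $q$ to any accuracy. It would eventually certify $q<q_0$ for exactly those machines that do not halt. This is impossible, since non-halting is not recursively enumerable. ∎

## 6 Application to Measurement

Consider a source that emits the state $\rho_x$ with probability $p_x$, for $x=1,\dots,d'$, and whose average state is $\tau_d$. Define the channel
$$F\sigma=\sum_xd\,p_x\operatorname{tr}(\rho_x\sigma)\,|x\rangle\langle x| .$$

A rank-one generalized measurement $(d\,w_a[\psi_a])_a$ gives outcome $a$ with probability $w_a$. The posterior law of $x$ is then $F[\psi_a]$. Rank-one measurements are optimal, so the accessible information of the source is $H(p)-E(\tau_d;F)$. The standard realization of such a measurement uses an ancilla in a pure state.

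Now let the ancilla be in the state $\tau_k$, and make a single von Neumann measurement of system and ancilla in a basis $(e_i)$. The outcomes are uniform, with posteriors $F(\operatorname{tr}_k[e_i])$. So the largest information obtainable in this way is $H(p)-D^{(k)}(\tau_d;F)$. Our theorems give the following.

(1) On $n$ letters of the source, the supremum over maximally mixed ancillas falls short of the accessible information by at most $\log(1+n^2\log^2d')+4$. The loss per letter tends to zero.

(2) On a single letter with no ancilla, the loss can be of order $\log d$. This follows from Theorem 2(2), with the source $\rho_a=[G|a\rangle]$, $p_a=G_{aa}/r$, on the range of $G$.

Jozsa et al. [21, Section 7.2] asked what an ancilla contributes to a measurement, and considered ancilla-free measurements on many letters. By (1), the ancilla's purity is asymptotically unnecessary for these sources.

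Two questions remain open. We do not know whether the loss per letter also tends to zero with no ancilla at all. We also do not know whether the $\log\log d'$ term in Theorem 2 is necessary.

## References

[1] M. Ohya, Complexity in quantum system and its application to brain function, arXiv:quant-ph/0406225.

[2] K. Inoue, A. Kossakowski and M. Ohya, A description of quantum chaos, arXiv:quant-ph/0406227.

[3] K. M. R. Audenaert, J. Phys. A 40 (2007) 8127.

[4] M. M. Wolf and D. Pérez-García, The inverse eigenvalue problem for quantum channels, arXiv:1005.4545.

[5] O. Fawzi, M. Rahaman and M. Taheri, Capacities of quantum Markovian noise for large times, arXiv:2408.00116.

[6] S. Singh and N. Datta, Information transmission under Markovian noise, arXiv:2409.17743.

[7] R. Aghamov, C. Baier, T. Karimov, J. Ouaknine and J. Piribauer, Linear dynamical systems with continuous weight functions, arXiv:2405.06512.

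[8] A. J. Wilkie, J. Amer. Math. Soc. 9 (1996) 1051.

[9] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[10] A. Winter, Commun. Math. Phys. 244 (2004) 157.

[11] S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. 101 (2008) 240501.

[12] B. Collins, Probab. Theory Related Fields 133 (2005) 315.

[13] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019, Chapter 5.

[14] P. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A 34 (2001) 6891.

[15] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP\* = RE, arXiv:2001.04383.

[16] L. Bowen, M. Chapman and T. Vidick, The Aldous–Lyons conjecture II: Undecidability, arXiv:2501.00173.

[17] T. Fritz, Curious properties of free hypergraph C\*-algebras, arXiv:1808.09220.

[18] D. Cui, L. Mančinska, S. S. Nezhadi and D. E. Roberson, Quantum perfect matchings, arXiv:2502.05136.

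[19] T. S. Motzkin and E. G. Straus, Canad. J. Math. 17 (1965) 533; I. M. Bomze, J. Global Optim. 10 (1997) 143.

[20] S.-J. Kim, V. Paulsen and C. Schafhauser, J. Math. Phys. 59 (2018) 032201.

[21] R. Jozsa, M. Koashi, N. Linden, S. Popescu, S. Presnell, D. Shepherd and A. Winter, Entanglement cost of generalised measurements, arXiv:quant-ph/0303167.
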